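\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[font=small]{caption}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newtheorem*{restated}{Theorem}
\newcommand{\Relay}{\textsc{Relay}}

\title{Equilibrium Computation for XOS Item Bidding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle\thispagestyle{empty}
\begin{abstract}
In an auction with item bidding, $m$ goods are sold in parallel by separate second-price auctions. If the bidders have XOS valuations, this game has a pure Nash equilibrium in which nobody overbids on any bundle, and every such equilibrium obtains at least half of the optimal welfare. Dobzinski, Fu and Kleinberg (SODA 2015) left open whether such an equilibrium can be found efficiently. We show that it cannot. Even with two bidders, every randomized protocol that finds one needs $2^{\Omega(m)}$ bits of communication. The earlier lower bound applied only to query algorithms whose output bids have a prescribed form. We also show that $2^{\Omega(m)}$ demand queries are needed when four bidders share the same valuation, and that the problem is PLS-complete when the valuations are listed explicitly. For $\varepsilon$-approximate equilibria, we show that a polynomial dependence on $1/\varepsilon$ is unavoidable.
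\end{abstract}
\end{titlepage}

\section{Introduction}

Suppose that you are liquidating the contents of a warehouse. The buyers care about combinations of goods, but collecting a bid for every combination is impractical, so you open a separate second-price auction for each good. This is easy for you and hard for the buyers. What a forklift is worth to one of them depends on what else she wins, and that depends on how everybody else bids. You might help by consulting the buyers and recommending bids from which none of them would want to move. How much would they have to tell you?

This format is known as \emph{item bidding}, and its usual justification concerns its equilibria. Christodoulou, Kov\'acs and Schapira~\cite{CKS} studied bidders who do not \emph{overbid}, meaning that their bids on any bundle add up to at most their value for it. For XOS valuations, which are maxima of additive functions called \emph{clauses}, they proved that a pure equilibrium without overbidding exists and that every such equilibrium is a $2$-approximation to the optimal welfare. Their existence proof is a local search that can take exponentially many steps.

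On both sides of the XOS class, the complexity of finding an equilibrium is understood. For the smaller class of submodular valuations, a greedy algorithm finds one~\cite{CKS}. For the larger class of subadditive valuations, where an equilibrium need not exist, Dobzinski, Fu and Kleinberg~\cite{DFK} showed that exponential communication is necessary. For XOS valuations they proved an exponential query bound for finding a \emph{traditional} equilibrium, in which each winner copies her bids from the clause that an oracle returns for her bundle. A bidder has many other ways to avoid overbidding, so the general question was left open: \emph{can an equilibrium for XOS bidders be found with polynomial communication?} To our knowledge it has remained open since.

\subsection{Our Results and Techniques}

\begin{figure}[t]
\centering\small
\begin{tabular}{lll}
\hline
Valuations & Access & Finding an equilibrium without overbidding\\
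\hline
Submodular & value queries & polynomial~\cite{CKS}\\
XOS, two bidders & communication & exponential (Theorem~\ref{thm:cc})\\
XOS, four identical bidders & value, demand, XOS queries & exponential (Theorem~\ref{thm:identical})\\
XOS, many bidders & explicit lists of clauses & PLS-complete (Theorem~\ref{thm:pls})\\
Subadditive & communication & exponential~\cite{DFK}\\
\hline
\end{tabular}
\caption{The complexity of pure equilibria in simultaneous second-price auctions. An equilibrium is guaranteed to exist in every row but the last.}
\label{fig:landscape}
\end{figure}

We answer the question in the negative. Our lower bounds place no restriction on the form of the equilibrium bids or on the welfare they achieve. Figure~\ref{fig:landscape} summarizes them.

\paragraph{Negative Results} The main result is unconditional.

\begin{theorem}
Finding a pure equilibrium without overbidding for two XOS bidders requires $2^{\Omega(m)}$ bits of communication, even for randomized protocols.
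\end{theorem}

The values in our instances are $O(m)$-bit integers, so a whole valuation can be sent in $2^{O(m)}$ bits. The bound is therefore tight up to the constant in the exponent. Communication is no obstacle if the bidders all have the same valuation, or if their valuations have short descriptions. The problem stays hard in both cases.

\begin{theorem}
Finding a pure equilibrium without overbidding requires $2^{\Omega(m)}$ value, demand and XOS queries for four bidders with a common XOS valuation. It is PLS-complete for XOS bidders whose clauses are listed in the input.
\end{theorem}

\paragraph{Techniques} Our construction resembles one by Immorlica, Lucier, Mao, Syrgkanis and Tzamos~\cite{ILMST}, who used it to prove hardness of assortment optimization. They turn the exponentially long inputs of two parties into two lists of XOS clauses. The lists are arranged so that the buyer never acts on a clause of the first list if the second list contains an answer to it. A good solution must then exhibit an unanswered clause. They also observe that the union of the lists is a single XOS valuation whose demand oracle the two parties can simulate cheaply.

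In our instances, every equilibrium exhibits a clause of one bidder that the other cannot answer, and merging the lists as they do gives the bound for identical bidders. Two new difficulties arise. First, a bidder can defend an item by bidding far more than it is worth in the clause she is using. We prevent this with \emph{witness} items, which she is forced to win and which use up her room to bid. Second, an equilibrium always exists, so we must reduce from a total search problem and rule out every allocation that does not encode a solution. We do this with four \emph{registers} of items, on which the bidders overtake each other in turn, and one \emph{reset} clause per bidder.

\paragraph{Extension: Approximate Equilibria} If values are at most $1$ and gains of at most $\varepsilon$ are ignored, the local search of~\cite{CKS} ends after $O(1/\varepsilon)$ steps for two bidders. We show that $\tilde\Omega(\varepsilon^{-1/2})$ bits are necessary. In particular, no protocol is polynomial in $m$ and $\log(1/\varepsilon)$.

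\subsection{Related Work}

The welfare guarantees of~\cite{CKS} were extended to subadditive bidders by Bhawalkar and Roughgarden~\cite{BR} and Feldman et al.~\cite{FFGL}. Cai and Papadimitriou~\cite{CP} show that Bayes--Nash equilibria of item bidding are hard to compute, and Daskalakis and Syrgkanis~\cite{DS} show that no-regret learning is hard. Both results concern bidding against a distribution, whereas we consider pure bids under complete information. D\"utting and Kesselheim~\cite{DK} prove welfare guarantees for best-response dynamics that need not converge. Good welfare alone is easy to obtain for XOS bidders, since polynomially many demand queries give a $(1-1/e)$-approximation~\cite{Feige}.

Encoding long inputs in valuations is a standard method in the communication complexity of auctions~\cite{NS}. Besides~\cite{DFK}, the closest work to ours is that of Babichenko, Dobzinski and Nisan~\cite{BDN}. They prove that finding a locally optimal allocation requires exponential communication. Their bound holds already for submodular bidders, for whom equilibria are easy to find, so it does not transfer to our problem. Like them, we rely on the lower bound for pebbling problems of G\"o\"os and Pitassi~\cite{GP}, which builds on Huynh and Nordstr\"om~\cite{HN}. Our intermediate search problem is modeled on the monotone Karchmer--Wigderson game~\cite{KW}.

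The class PLS was introduced by Johnson, Papadimitriou and Yannakakis~\cite{JPY}. We reduce from a lexicographic satisfiability problem of Scheder and Tantow~\cite{ST}. The reduction evaluates a circuit using weights that decrease from gate to gate, a familiar device in PLS-hardness proofs~\cite{SY,SV}.

\section{The Equilibrium Computation Problem}

A set $M$ of $m$ items is sold to $n\ge 2$ bidders. Bidder $i$ has a valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ and submits a bid $b_i(j)\ge0$ for each item $j$. Each item goes to a highest bidder, who pays the highest competing bid. A bidder's utility is her value for the set $S_i$ that she wins, minus her payments. For a vector $c$ indexed by items we write $c(S)=\sum_{j\in S}c(j)$. The marginal value of an item is $v(j\mid S)=v(S\cup\{j\})-v(S)$.

\begin{definition}
A bid profile is an \emph{$\varepsilon$-equilibrium} if no bidder can raise her utility by more than $\varepsilon$ by changing her bids, and no bidder overbids: $b_i(U)\le v_i(U)$ for all $i$ and all $U\subseteq M$. An \emph{equilibrium} is a $0$-equilibrium.
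\end{definition}

The task is to find any equilibrium. Our lower bounds hold even if only its allocation $(S_1,\dots,S_n)$ has to be reported.

\paragraph{Valuations and access.}
A valuation is \textbf{XOS} if $v(S)=\max_{c\in\mathcal C}c(S)$ for a finite list $\mathcal C$ of nonnegative vectors, its clauses. A clause $c$ of bidder $i$ is \emph{active} in an allocation if $c(S_i)=v_i(S_i)$. We consider three kinds of access.
\begin{itemize}
\item \textbf{Communication:} each bidder knows her own valuation, and we count the bits exchanged.
\item \textbf{Queries:} a value query returns $v(S)$, a demand query returns a set maximizing $v(S)-p(S)$ for given prices $p$, and an XOS query returns a clause with $c(S)=v(S)$.
\item \textbf{Explicit lists:} all clauses appear in the input, with integer entries written in binary.
\end{itemize}
Appendix~\ref{app:computation} gives our conventions on ties and randomization.

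\section{Hardness of Equilibrium Computation}\label{sec:hardness}

We state the three lower bounds here and explain the constructions. Their full proofs are in Appendix~\ref{app:hardness}.

\paragraph{Hardness in communication, even with two bidders.}

\begin{theorem}\label{thm:cc}
Every randomized protocol that finds an equilibrium for two XOS bidders uses $\Omega(2^{m/16})$ bits. This holds even if all clause entries are $O(m)$-bit integers.
\end{theorem}

We reduce from a problem in which Alice and Bob each hold exponentially many pointers. They must find a pointer of one party, followed by a pointer of the other, that the first party cannot continue. A pointer $x\mapsto y$ becomes a clause that writes $x$ and $y$ into two consecutive registers, and clauses with larger $x$ are worth more. Any pointer clause of Alice shares exactly one register with any pointer clause of Bob. In equilibrium they agree on that register, so one bidder is a step ahead of the other.

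The leader has slightly higher values in the two registers ahead of her opponent. Witnesses stop the opponent from defending those items, and he is left with a bundle that suits the next pointer in the chain. If he owned that pointer, its clause would be better than his active one. Hence he does not own it, and the equilibrium solves the pointer problem.

\paragraph{Hardness for identical bidders.}
If the bidders have the same valuation, any one of them can compute an equilibrium alone. An auctioneer who can only ask queries still cannot.

\begin{theorem}\label{thm:identical}
Every randomized algorithm that finds an equilibrium for four bidders with a common XOS valuation makes $\Omega(2^{m/16}/m)$ value, demand and XOS queries.
\end{theorem}

Following~\cite{ILMST}, we merge the clauses of Alice and Bob into one valuation. This weakens the no-overbidding constraint, since a bidder can now justify her bids with clauses from either list. We restore the constraint by adding a constant number of items that give each bidder a role and hold her to it.

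\paragraph{Hardness for explicit valuations.}
The valuations above have exponentially many clauses. This is necessary for a constant number of bidders, because one can try every combination of clauses (see Lemma~\ref{lem:search}). With many bidders, short lists are hard too.

\begin{theorem}\label{thm:pls}
Finding an equilibrium for XOS bidders given by explicit lists is PLS-complete.
\end{theorem}

We represent the variables of a CNF formula by bidders and its constraints by items. A variable that should flip may be held back because it owns a heavy constraint that some other variable also satisfies. A circuit made of low-value bidders selects one variable with an improving flip, and a witness forces that variable to hand such constraints over.

\section{Structural and Algorithmic Results}\label{sec:structural}

\paragraph{Equilibria without the bids.}
Our lower bounds use a necessary condition that mentions only the allocation. Given disjoint bundles $S_1,\dots,S_n$, let
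\[
\mu(j)=\max_{i:\,j\notin S_i}v_i(j\mid S_i)
\]
be the largest marginal value for $j$ among the bidders who do not hold it. The holder has to bid at least this much to keep $j$.

\begin{definition}
An allocation is \emph{stable} if $\mu(j)=0$ for every unallocated item $j$, and $\mu(U)\le v_i(U)$ for every bidder $i$ and every $U\subseteq S_i$ with $|U|\le2$.
\end{definition}

\begin{lemma}\label{lem:stable}
If all clause entries are integers, the allocation of every $\frac13$-equilibrium is stable.
\end{lemma}

\paragraph{Controlling bids with witnesses.}
In a traditional equilibrium, each item belongs to a bidder whose active clause values it most. Other equilibria lack this property, but one extra item can restore it.

\begin{example}
There are two items, $e$ and $j$. Alice has clauses $(10,1)$ and $(0,5)$, and Bob is additive with values $(0,3)$. It is an equilibrium for Alice to bid $(1,4)$ and for Bob to bid zero. Alice keeps $j$, although her active clause values it at only $1$.

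Now add an item $z$ worth $4$ in Alice's first clause, $0$ in her second, and $3$ to Bob. In any equilibrium Alice wins $e$ and $z$, and she bids at least $3$ on $z$. Her value for $\{j,z\}$ is $5$, so she bids at most $2$ on $j$, and Bob wins it.
\end{example}

\begin{definition}
Item $z$ is a \emph{witness with reserve $\delta$} for clause $c$ of bidder $i$ if $c(z)=\delta+1$, one other bidder values $z$ at $\delta$ in every clause, and all remaining bidders value $z$ at $0$.
\end{definition}

\begin{lemma}\label{lem:witness}
Let $c$ be an active clause of bidder $i$ in a stable allocation.
\begin{enumerate}
\item[(a)] If $j\notin S_i$, then $\mu(j)\ge c(j)$.
\item[(b)] If $c(j)>v_{i'}(\{j\})$ for all $i'\neq i$, then $j\in S_i$.
\item[(c)] If $z$ is a witness for $c$ with reserve $\delta$, then $\mu(j)\le v_i(\{j,z\})-\delta$ for all $j\in S_i\setminus\{z\}$.
\end{enumerate}
\end{lemma}

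A witness adds value to its own clause, so it also makes that clause harder to leave. In Theorem~\ref{thm:cc}, the nonzero values that pointer clauses give to register items differ by at most $4$. Witnesses of constant value then suffice for these clauses, and the gain from moving to a later pointer outweighs them.

\paragraph{Local search over clauses.}
The upper bounds that we mention all come from the potential argument of~\cite{CKS}, which we use in the following form. Given one clause $c_i$ per bidder, let $\Phi=\sum_j\max_i c_i(j)$. In the \emph{induced} profile, one bidder attaining $\max_i c_i(j)$ bids that amount on $j$, and the others bid $0$.

\begin{lemma}\label{lem:search}
If no change of a single bidder's clause raises $\Phi$ by more than $\varepsilon$, the induced profile is an $\varepsilon$-equilibrium.
\end{lemma}

The three lemmas of this section are proved in Appendix~\ref{app:structural}.

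\section{Extensions}\label{sec:extensions}

\paragraph{Approximate equilibria.}
Lemma~\ref{lem:stable} tolerates an additive error, so our construction also limits how fast an equilibrium can be approached. The proof is in Appendix~\ref{app:structural}.

\begin{theorem}\label{thm:approx}
For two XOS bidders with $v_i(M)\le1$, an $\varepsilon$-equilibrium can be found by announcing at most $2+2/\varepsilon$ clauses. For a sequence of values $\varepsilon\to0$, every randomized protocol needs $\Omega\bigl(\varepsilon^{-1/2}/\log^{3/2}(1/\varepsilon)\bigr)$ bits, even with $O(\log(1/\varepsilon))$ items.
\end{theorem}

\paragraph{Other forms of the no-overbidding condition.}
Our results are unchanged if deviating bidders are also forbidden to overbid; see Appendix~\ref{app:computation}. They do not cover \emph{weak} no-overbidding, which constrains only the total bid on the bundle that is won and corresponds to the conditional equilibria of Fu, Kleinberg and Lavi~\cite{FKL}. Witnesses rely on the constraints for pairs of items, and we leave the complexity of the weaker notion open.

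\begin{thebibliography}{99}
\small

\bibitem{BDN} Y.~Babichenko, S.~Dobzinski, and N.~Nisan. The communication complexity of local search. In \emph{STOC}, 2019.

\bibitem{BR} K.~Bhawalkar and T.~Roughgarden. Welfare guarantees for combinatorial auctions with item bidding. In \emph{SODA}, 2011.

\bibitem{CP} Y.~Cai and C.~Papadimitriou. Simultaneous Bayesian auctions and computational complexity. In \emph{EC}, 2014.

\bibitem{CKS} G.~Christodoulou, A.~Kov\'acs, and M.~Schapira. Bayesian combinatorial auctions. \emph{Journal of the ACM}, 63(2), 2016. Preliminary version in \emph{ICALP}, 2008.

\bibitem{DS} C.~Daskalakis and V.~Syrgkanis. Learning in auctions: Regret is hard, envy is easy. In \emph{FOCS}, 2016.

\bibitem{DFK} S.~Dobzinski, H.~Fu, and R.~Kleinberg. On the complexity of computing an equilibrium in combinatorial auctions. In \emph{SODA}, 2015.

\bibitem{DK} P.~D\"utting and T.~Kesselheim. Best-response dynamics in combinatorial auctions with item bidding. In \emph{SODA}, 2017.

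\bibitem{Feige} U.~Feige. On maximizing welfare when utility functions are subadditive. \emph{SIAM Journal on Computing}, 39(1), 2009.

\bibitem{FFGL} M.~Feldman, H.~Fu, N.~Gravin, and B.~Lucier. Simultaneous auctions are (almost) efficient. In \emph{STOC}, 2013.

\bibitem{FKL} H.~Fu, R.~Kleinberg, and R.~Lavi. Conditional equilibrium outcomes via ascending price processes with applications to combinatorial auctions with item bidding. In \emph{EC}, 2012.

\bibitem{GP} M.~G\"o\"os and T.~Pitassi. Communication lower bounds via critical block sensitivity. \emph{SIAM Journal on Computing}, 47(5), 2018.

\bibitem{HN} T.~Huynh and J.~Nordstr\"om. On the virtue of succinct proofs: Amplifying communication complexity hardness to time-space trade-offs in proof complexity. In \emph{STOC}, 2012.

\bibitem{ILMST} N.~Immorlica, B.~Lucier, J.~Mao, V.~Syrgkanis, and C.~Tzamos. Combinatorial assortment optimization. arXiv:1711.02601, 2017.

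\bibitem{JPY} D.~S. Johnson, C.~H. Papadimitriou, and M.~Yannakakis. How easy is local search? \emph{Journal of Computer and System Sciences}, 37(1), 1988.

\bibitem{KW} M.~Karchmer and A.~Wigderson. Monotone circuits for connectivity require super-logarithmic depth. \emph{SIAM Journal on Discrete Mathematics}, 3(2), 1990.

\bibitem{NS} N.~Nisan and I.~Segal. The communication requirements of efficient allocations and supporting prices. \emph{Journal of Economic Theory}, 129(1), 2006.

\bibitem{SY} A.~A. Sch\"affer and M.~Yannakakis. Simple local search problems that are hard to solve. \emph{SIAM Journal on Computing}, 20(1), 1991.

\bibitem{ST} D.~Scheder and J.~Tantow. PLS-complete problems with lexicographic cost functions: Max-$k$-SAT and Abelian permutation orbit minimization. arXiv preprint, 2025.

\bibitem{SV} A.~Skopalik and B.~V\"ocking. Inapproximability of pure Nash equilibria. In \emph{STOC}, 2008.

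\end{thebibliography}

\appendix

\section{A Note on the Models}\label{app:computation}

Randomized protocols and algorithms may use public coins and must succeed with probability at least $2/3$ on every input. We measure worst-case cost, and our asymptotic lower bounds hold along an infinite sequence of input sizes. Ties in the auction may be broken in any way, and an item with no positive bid may be left unsold. Demand and XOS oracles return the lexicographically first valid answer.

We allow a deviating bidder to overbid, but this does not help her. Let $p(j)$ be the highest competing bid on $j$, and let $D$ be an inclusion-minimal maximizer of $v(D)-p(D)$. No deviation gives more utility than this maximum. For nonempty $U\subseteq D$, minimality and subadditivity give
\[
p(U)<v(D)-v(D\setminus U)\le v(U).
\]
So bidding slightly above $p$ on $D$, and $0$ elsewhere, attains the maximum without overbidding.

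\section{Missing Proofs of Section~\ref{sec:hardness}}\label{app:hardness}

\subsection{Hardness in communication}

\begin{definition}
Let $\ell\ge2$. In $\Relay_\ell$, Alice holds a partial function $f$ and Bob holds a partial function $g$, both from $\{0,\dots,2^\ell-1\}$ to itself. They satisfy $f(x)>x$ and $g(x)>x$ wherever defined, and $f(0)=1$, $g(1)=2$. A solution is a number $x$ such that either
\begin{enumerate}
\item $g(f(x))$ is defined and is not in the domain of $f$, or
\item $f(g(x))$ is defined and is not in the domain of $g$.
\end{enumerate}
\end{definition}

The hardness of this problem comes from the following result. It combines the two-party lifting theorem for critical block sensitivity with the sensitivity bound for pebbling formulas.

\begin{theorem}[G\"o\"os and Pitassi~\cite{GP}]\label{thm:gp}
There are finite sets $\Sigma_A,\Sigma_B$, a function $\gamma:\Sigma_A\times\Sigma_B\to\{0,1\}$, and an infinite family of bounded-degree directed acyclic graphs $(V,E)$, each with a unique sink, for which the following problem has randomized communication complexity $\Omega(\sqrt{|V|})$. Alice holds $\alpha\in\Sigma_A^V$ and Bob holds $\beta\in\Sigma_B^V$. A vertex $u$ is \emph{true} if $\gamma(\alpha_u,\beta_u)=1$, and \emph{false} otherwise. The parties must either report correctly that the sink is true, or find a false vertex with no false in-neighbor.
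\end{theorem}

\begin{lemma}\label{lem:relay}
The randomized communication complexity of $\Relay_\ell$ is $\Omega(2^{\ell/2})$.
\end{lemma}

\begin{proof}
We reduce from Theorem~\ref{thm:gp}. The parties first exchange their symbols at the sink $r$, and they stop if it is true.

Otherwise, consider all \emph{triples} $(u,a,b)$ with $u\in V$ and $\gamma(a,b)=0$. Also consider all \emph{quadruples} $(u,a,b,\bar a)$, which extend a triple by a symbol $\bar a_{u'}\in\Sigma_A$ for each in-neighbor $u'$ of $u$. Number these objects consecutively, starting from $2$. List the vertices in reverse topological order, put the triples of each vertex before its quadruples, and give the number $2$ to $(r,\alpha_r,\beta_r)$. Add a last object $\bot$. There are $O(|V|)$ objects, so we can take $2^\ell=\Theta(|V|)$.

Set $f(0)=1$ and $g(1)=2$. Alice also defines $f$ on each triple with $a=\alpha_u$. She maps it to the quadruple that appends her symbols at the in-neighbors of $u$. Bob also defines $g$ on each quadruple with $b=\beta_u$. He maps it to $(u',\bar a_{u'},\beta_{u'})$, where $u'$ is the first in-neighbor of $u$ with $\gamma(\bar a_{u'},\beta_{u'})=0$, or to $\bot$ if there is none. Both maps send each number to a larger one.

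Every triple in the image of $g$ carries Bob's actual symbol, and $f$ preserves that symbol. So there is no solution of the second kind. Let $x$ be a solution of the first kind. Since $2$ is in the domain of $f$, we have $x\ne0$. Since $g(f(x))$ is defined, $x=(u,\alpha_u,\beta_u)$ for some false vertex $u$. If $u$ had a false in-neighbor, then $g(f(x))$ would have the form $(u',\alpha_{u'},\beta_{u'})$, which is in the domain of $f$. Hence $u$ has no false in-neighbor.
\end{proof}

\paragraph{The items.}
Fix an instance of $\Relay_\ell$ and set
\[
s=8\ell,\qquad \kappa=4s+7,\qquad T=\kappa\,2^\ell,\qquad H=(2s+5)T.
\]
In this subsection $i\in\mathbb Z_4$ denotes a \emph{phase}. Even phases belong to Alice, and for them $h_i=f$. Odd phases belong to Bob, and for them $h_i=g$.

For each $i$ there is a \emph{register} $R_i=\{i\}\times\{1,\dots,\ell\}\times\{0,1\}$, so there are $s$ register items in total. For a number $x$ with bits $x_1,\dots,x_\ell$, define Alice's and Bob's \emph{$x$-shares} of $R_i$ by
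\[
A_i(x)=\{(i,k,x_k):1\le k\le\ell\},\qquad B_i(x)=R_i\setminus A_i(x).
\]
Note that $A_i(x)\cup B_i(y)=R_i$ only if $x=y$. Alice's \emph{home} is $A_0(0)\cup A_1(1)\cup A_2(2)$. Bob's home consists of all other register items.

There are eight more items. Each bidder has a \emph{clock} and a \emph{reset witness}, and each phase $i$ has a \emph{phase witness} $z_i$. Thus $m=8\ell+8$.

\paragraph{The clauses.}
For each phase $i$ and each $x$ in the domain of $h_i$, the owner of phase $i$ has a \emph{pointer clause} $c_{i,x}$ with these entries:
\begin{center}
\begin{tabular}{ll}
\hline
Items & Value of each\\
\hline
the owner's $x$-share of $R_i$ & $H$\\
the owner's $h_i(x)$-share of $R_{i+1}$ & $H+4$\\
all of $R_{i+2}$ & $H+2$\\
all of $R_{i+3}$ & $H$\\
the owner's clock & $3T+\kappa x$\\
the phase witness $z_i$ & $6$\\
\hline
\end{tabular}
\end{center}
Each bidder also has one \emph{reset clause}. It gives $H+6$ to each item of her home, $H-2T$ to every other register item, $1$ to her clock, and $2T+6$ to her reset witness.

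In addition, every clause of a bidder gives $5$ to each of her opponent's two phase witnesses and $2T+5$ to her opponent's reset witness. All other entries are $0$. So $z_i$ is a witness with reserve $5$ for every $c_{i,x}$, and each reset clause has a witness with reserve $2T+5$. Alice's valuation $v_A$ depends only on $f$, and Bob's valuation $v_B$ depends only on $g$.

A clause \emph{fits} a bundle if it is positive on every register item of the bundle. A reset clause fits every bundle. Since $f(0)=1$ and $g(1)=2$, the clause $c_{0,0}$ fits Alice's home and $c_{1,1}$ fits Bob's home.

\medskip
For the next four lemmas, fix a stable allocation and one active clause for each bidder. By Lemma~\ref{lem:witness}(b), each bidder holds her own clock. Her opponent's witnesses contribute equally to all of her clauses, so we leave them out of the following estimates. Consider a bundle that contains her clock and $t$ register items. The value of a clause on this bundle lies in
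\begin{align}
&\bigl[\,Ht+3T+\kappa x,\ \ Ht+3T+\kappa(x+1)\,\bigr) &&\text{for a pointer clause $c_{i,x}$ that fits,}\label{eq:fit}\\
&\bigl[\,Ht-2sT,\ \ Ht+3T\,\bigr) &&\text{for the reset clause,}\label{eq:reset}\\
&\bigl[\,0,\ \ Ht-2sT\,\bigr) &&\text{for a pointer clause that does not fit.}\label{eq:unfit}
\end{align}
For \eqref{eq:fit}, the register values in excess of $H$ and the phase witness add at most $4s+6<\kappa$. For \eqref{eq:reset}, the value is at most $Ht+6s+2T+7$, and $T\ge4\kappa>6s+7$. For \eqref{eq:unfit}, we use $\kappa(x+1)\le T$ to bound the value by $H(t-1)+4T=Ht-2sT-T$. In all three cases the value is below $Ht+4T$.

\begin{lemma}\label{lem:fit}
Every register item is allocated, and each active clause fits its owner's bundle. If some pointer clause $c_{i,x}$ of a bidder fits her bundle, then her active clause is a pointer clause $c_{i',x'}$ with $x'\ge x$.
\end{lemma}

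\begin{proof}
The statements about active clauses follow by comparing \eqref{eq:fit}, \eqref{eq:reset} and \eqref{eq:unfit}. If a bidder with $t$ register items receives one more, her reset clause is worth at least $H(t+1)-2sT=Ht+5T$. This exceeds her current value. So an unallocated register item $j$ would have $\mu(j)>0$, contrary to stability.
\end{proof}

\begin{lemma}\label{lem:cap}
If a bidder with active clause $c$ holds a register item $j$, then $\mu(j)\le c(j)+1$. In particular, her opponent's active clause $c'$ satisfies $c'(j)\le c(j)+1$.
\end{lemma}

\begin{proof}
Let $v$ be her valuation. Suppose first that $c=c_{i,x}$. Since $c$ fits her bundle, $c(j)\ge H$, and no clause of phase $i$ gives $j$ more than $c(j)$. Her other clauses give $0$ to $z_i$ and at most $H+6$ to $j$. Hence $v(\{j,z_i\})\le c(j)+6$, and Lemma~\ref{lem:witness}(c) with reserve $5$ gives the bound.

Now suppose that $c$ is her reset clause, and let $z$ be her reset witness. Her pointer clauses give $\{j,z\}$ at most $H+4$, while $c$ gives it $c(j)+2T+6\ge H+6$. Hence $v(\{j,z\})=c(j)+2T+6$, and Lemma~\ref{lem:witness}(c) with reserve $2T+5$ gives the bound.

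The last statement follows from Lemma~\ref{lem:witness}(a).
\end{proof}

\begin{lemma}\label{lem:noreset}
Neither active clause is a reset clause.
\end{lemma}

\begin{proof}
Suppose that Alice's active clause is her reset clause. It gives $H+6$ to each item of her home, while every clause of Bob gives such an item at most $H+4$. By Lemmas~\ref{lem:fit} and~\ref{lem:cap}, Alice holds all of her home. She also holds a register item $j$ outside it. Otherwise $c_{0,0}$ would fit her bundle, and by Lemma~\ref{lem:fit} her active clause would be a pointer clause. Lemma~\ref{lem:cap} gives $\mu(j)\le H-2T+1$.

Let Bob hold $t$ register items. These items and $j$ all lie in his home, so $c_{1,1}$ fits his bundle with $j$ added. By \eqref{eq:fit}, the enlarged bundle is worth at least $H(t+1)+3T$. His current bundle is worth less than $Ht+4T$. Hence $\mu(j)>H-T$, a contradiction. The argument for Bob's reset clause is the same, with $c_{0,0}$ and $c_{1,1}$ exchanged.
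\end{proof}

\begin{lemma}\label{lem:solution}
The two active clauses are $c_{i,x}$ and $c_{i+1,y}$ for some $i$, $x$ and $y$, where $x$ solves the instance of $\Relay_\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:noreset}, both are pointer clauses. Their phases have opposite parity, so they are consecutive in $\mathbb Z_4$. Call the owner of $c_{i,x}$ the \emph{trailer} and the owner of $c_{i+1,y}$ the \emph{leader}.

By Lemma~\ref{lem:fit}, the trailer's $h_i(x)$-share and the leader's $y$-share together cover $R_{i+1}$. Hence $y=h_i(x)$. Let $y'=h_{i+1}(y)$, so that $y'>y>x$.

On the leader's $y'$-share of $R_{i+2}$, the leader's clause has value $H+4$ and the trailer's has $H+2$. On $R_{i+3}$, the two values are $H+2$ and $H$. By Lemma~\ref{lem:cap}, the trailer holds none of these items. So his items in $R_{i+2}$ lie in his own $y'$-share, and he has nothing in $R_{i+3}$.

Suppose that $y'$ is in the domain of $h_{i+2}=h_i$. Then the trailer owns the clause $c_{i+2,y'}$. This clause is positive on his $y'$-share of $R_{i+2}$ and on all of $R_i\cup R_{i+1}$, so it fits his bundle. Lemma~\ref{lem:fit} then gives $x\ge y'$, a contradiction. Thus $y'=h_{i+1}(h_i(x))$ is defined and is not in the domain of $h_i$.
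\end{proof}

\begin{restated}[Restatement of Theorem~\ref{thm:cc}]
Every randomized protocol that finds an equilibrium for two XOS bidders uses $\Omega(2^{m/16})$ bits, even if all clause entries are $O(m)$-bit integers.
\end{restated}

\begin{proof}
Given an instance of $\Relay_\ell$, Alice and Bob build $v_A$ and $v_B$ without communicating, and they run the protocol. If it succeeds, its allocation is stable by Lemma~\ref{lem:stable}. Each party then names an active clause using $O(\ell)$ bits, and by Lemma~\ref{lem:solution} both learn a solution. All entries are integers of size $O(\ell^2 2^\ell)$, and $m=8\ell+8$. The bound follows from Lemma~\ref{lem:relay}.
\end{proof}

\subsection{Hardness for identical bidders}

\begin{restated}[Restatement of Theorem~\ref{thm:identical}]
Every randomized algorithm that finds an equilibrium for four bidders with a common XOS valuation makes $\Omega(2^{m/16}/m)$ value, demand and XOS queries.
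\end{restated}

\begin{proof}
Let $v_A,v_B$ be the valuations above, and call their item set $M_0$. Both are bounded by $W=2sH$. Let $v_C$ and $v_D$ be the zero valuation on $M_0$, with one all-zero clause each. For each \emph{role} $\rho\in\{A,B,C,D\}$, add one \emph{role item} $r_\rho$ and four \emph{$\rho$-badges}. The number of items is now $m=8\ell+28$. The \emph{rival} of roles $A$, $B$ and $D$ is $C$, and the rival of $C$ is $D$.

The common valuation $v$ has one clause for each choice of a role $\rho$, a clause $c$ of $v_\rho$, and a $\rho$-badge. This clause agrees with $c$ on $M_0$. It gives $30W$ to $r_\rho$, gives $W+\frac12$ to the chosen badge, and gives $W$ to every badge of each role whose rival is $\rho$. Its other entries are $0$. Apart from the role item, its entries sum to at most $14W$.

Fix an equilibrium, and let $p(j)$ be the highest bid on $j$. As in the proof of Lemma~\ref{lem:stable}, $p(j)$ is at least the marginal value of $j$ to any bidder who does not hold it. We proceed in three steps.

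\begin{enumerate}
\item \emph{Each bidder holds exactly one role item.} Suppose that some bidder holds none. Her marginal value for each role item is at least $16W$. So the other three bidders hold all four role items, and one of them holds two. That bidder bids at least $32W$ on a pair worth $30W$, which is overbidding.

Call the holder of $r_\rho$ bidder $\rho$. On every bundle whose only role item is $r_\rho$, the value $v$ is attained by a clause of role $\rho$. So her marginal value for an item $j\in M_0\setminus S_\rho$ is $v_\rho(j\mid S_\rho\cap M_0)$.

\item \emph{Bidder $\rho$ holds a $\rho$-badge.} Otherwise her marginal value for each $\rho$-badge is $W+\frac12$. Some other bidder then holds two of them, and she bids at least $2W+1$ on a pair worth $2W$. This is again overbidding.

\item \emph{For every $U\subseteq S_\rho\cap M_0$ we have $p(U)\le v_\rho(U)+\frac12$.} Let $w$ be a $\rho$-badge in $S_\rho$. The rival's marginal value gives $p(w)\ge W$. Clauses of roles other than $\rho$ give $U\cup\{w\}$ at most $W$, so $v(U\cup\{w\})=v_\rho(U)+W+\frac12$. The claim follows because bidder $\rho$ does not overbid on $U\cup\{w\}$.
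\end{enumerate}

Now consider the allocation $(S_A\cap M_0,\,S_B\cap M_0)$ in the two-bidder instance. By step 1, its marginal values satisfy $\mu(j)\le p(j)$. By step 3, $\mu(U)\le v_\rho(U)+\frac12$ for subsets $U$ of either bundle, and $\mu(j)\le\frac12$ for every item outside both bundles. Since $\mu$, $v_A$ and $v_B$ take integer values, the allocation is stable. By Lemma~\ref{lem:solution}, it yields a solution of $\Relay_\ell$ after $O(\ell)$ more bits.

It remains to simulate the queries, which we do as in~\cite{ILMST}. Alice knows the clauses of roles $A$, $C$ and $D$, Bob knows those of role $B$, and $v$ is the maximum of the two parts. Both parties run the algorithm with the same coins. For each query, each party sends the answer for its own part, together with the value of the relevant set in that part. These two messages determine the answer for $v$. Sets, values and clauses of this construction all have $O(m)$-bit descriptions. So an algorithm with $Q$ queries gives a protocol with $O((Q+1)m)$ bits, and the bound follows from Lemma~\ref{lem:relay}.
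\end{proof}

\subsection{Hardness for explicit valuations}

Let $F_1\wedge\dots\wedge F_q$ be a CNF formula. We call the $F_k$ \emph{constraints}, to distinguish them from XOS clauses. We may assume that no constraint contains both a variable and its negation. Give $F_k$ weight $2^k$. Flipping a variable is \emph{improving} if it increases the total weight of the satisfied constraints. Equivalently, the flip changes the truth value of some constraint, and the changed constraint of largest index becomes satisfied.

\begin{theorem}[Scheder and Tantow~\cite{ST}]\label{thm:st}
Given a CNF formula with these weights, finding an assignment with no improving flip is PLS-complete, even for $4$-CNF formulas.
\end{theorem}

\begin{restated}[Restatement of Theorem~\ref{thm:pls}]
Finding an equilibrium for XOS bidders given by explicit lists is PLS-complete.
\end{restated}

\begin{proof}
Membership follows from Lemma~\ref{lem:search} with $\varepsilon=0$. For hardness we reduce from Theorem~\ref{thm:st}.

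\medskip\noindent\textbf{The circuit.}
Build a polynomial-size circuit of NOR gates that reads an assignment and has one output gate $o_x$ for each variable $x$. The gate $o_x$ evaluates to $1$ exactly when $x$ is the first variable with an improving flip. Add a \emph{control wire} from $o_x$ to $x$. Every wire now has a sender and a receiver, each of which is a gate or a variable.

We give each wire $y$ a weight $\lambda_y$. Control wires have weight $2q+5$. Then, for each gate $G$ in reverse topological order, set
\[
L_G=2+\sum_{y\text{ sent by }G}(\lambda_y+1),
\]
and give weight $4L_G$ to the wires entering $G$. Finally, let $L=1+\sum_y(\lambda_y+1)$, summing over all wires, and let $w_k=10^kL$. All these numbers have polynomially many bits.

\medskip\noindent\textbf{The auction.}
There is one bidder for each gate, one for each variable, and one additive \emph{outside bidder}. There is an item for each wire, an item $a_k$ for each constraint, and a \emph{private item} for each gate and each variable. The witness items are introduced below. The outside bidder values $a_k$ at $7w_k$ and values each witness at its reserve. All entries not mentioned are $0$.

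Each clause of a gate or variable is labeled with a \emph{bit}. For every wire $y$ that the bidder sends, her bit-$0$ clauses give $\lambda_y+1$ to $y$. Her bit-$1$ clauses instead give $\lambda_y+1$ to a witness $z_y$ with reserve $\lambda_y$. The remaining entries are as follows.
\begin{itemize}
\item A gate $G$ has two clauses. The bit-$0$ clause gives $1$ to its private item and $4L_G$ to each incoming wire. The bit-$1$ clause gives $2L_G$ to its private item.
\item A variable $x$ has two \emph{clean} clauses for each bit $b$.
\begin{itemize}
\item The \emph{eager} clause gives $8w_k+2$ to each $a_k$ such that setting $x=b$ satisfies $F_k$. It gives $3w_q+4$ to the private item.
\item The \emph{reluctant} clause gives $8w_k$ to the same items $a_k$, and $3w_q+1$ to the private item. It also gives $2q+5$ to the control wire of $x$, and $2$ to a witness $z_x$ with reserve $1$.
\end{itemize}
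\item For each clean clause of $x$ with bit $b$, and each $F_k$ in which setting $x=b$ falsifies a literal, there is a \emph{$k$-dirty} copy of that clause. The copy also gives $4w_k$ to $a_k$, and $2w_k+1$ to a witness $z_{x,k}$ with reserve $2w_k$. Its entry for the private item is lower by $3w_k$.
\end{itemize}

Fix an equilibrium. Its allocation is stable by Lemma~\ref{lem:stable}. Choose an active clause for each bidder. This assigns a bit to each gate and variable, and we let $\sigma$ be the resulting assignment of the variables. Every clause is positive on its owner's private item, so by Lemma~\ref{lem:witness}(b) each owner holds that item. We show in five steps that $\sigma$ has no improving flip.

\begin{enumerate}
\item \emph{If the sender of a wire $y$ has bit $0$, she holds $y$. If she has bit $1$, then the receiver holds $y$ or $\mu(y)\le1$.}

The first claim is Lemma~\ref{lem:witness}(b), since other bidders value $y$ at most $\lambda_y$. For the second, the sender's value for $\{y,z_y\}$ is $\lambda_y+1$. If she holds $y$, Lemma~\ref{lem:witness}(c) gives $\mu(y)\le1$. If neither she nor the receiver holds $y$, stability gives $\mu(y)=0$.

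\item \emph{The bits of the gates are their values in the circuit on input $\sigma$.}

The bit-$1$ clause of a gate $G$ is worth at least $2L_G$ and less than $3L_G$ on its bundle. If all inputs of $G$ have bit $0$, then $G$ holds no incoming wire by step 1. Its bit-$0$ clause is then worth less than $L_G$, so $G$ has bit $1$.

Now suppose that the sender of an incoming wire $y$ has bit $1$, and that $G$ also has bit $1$. The bundle of $G$ is worth less than $3L_G$, while any bundle containing $y$ is worth at least $4L_G$. So $G$ does not hold $y$, and $\mu(y)>L_G>1$. This contradicts step 1. Hence the bit of every gate is the NOR of its inputs.

\item \emph{The active clause of every variable is clean. If $\sigma$ violates $F_k$, then $a_k$ is not held by a variable occurring in $F_k$, and $\mu(a_k)\le7w_k$.}

If $x$ holds $a_k$, a $k$-dirty copy is worth at least $w_k$ more than its clean original. If $x$ does not hold $a_k$, the copy is worth at least $w_k-1>0$ less. So if a $k$-dirty clause is active, then $x$ holds $a_k$. The value of $x$ for $\{a_k,z_{x,k}\}$ is at most $8w_k+2$, and Lemma~\ref{lem:witness}(c) then gives $\mu(a_k)\le6w_k+2<7w_k$. This contradicts the outside bidder's marginal value for $a_k$. Hence the active clause is clean.

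If $\sigma$ violates $F_k$, the active clause of every variable occurring in $F_k$ has a $k$-dirty copy. So none of these variables holds $a_k$. All other bidders value $a_k$ at most $7w_k$, and stability gives $\mu(a_k)\le7w_k$.

\item \emph{A variable $x$ is reluctant if and only if $o_x$ has bit $1$.}

Compare the two clean clauses of $x$ with bit $\sigma(x)$. On the bundle of $x$ without the control wire, the eager clause exceeds the reluctant one by at least $1$ and at most $2q+3$. If $o_x$ has bit $0$, then $o_x$ holds the control wire $y$, so $x$ is eager.

Suppose that $o_x$ has bit $1$ and $x$ is eager. On the bundle of $x$ together with $y$, the reluctant clause exceeds the eager one by at least $2$. So $x$ does not hold $y$, and $\mu(y)\ge2$. This contradicts step 1.

\item \emph{There is no improving flip.}

Otherwise, let $x$ be the first variable with an improving flip. By steps 2 and 4, $x$ is reluctant and all other variables are eager. Let $k$ be the largest index of a constraint changed by the flip. Then $\sigma$ violates $F_k$, and $x$ occurs in $F_k$. By step 3, $x$ does not hold $a_k$, and $\mu(a_k)\le7w_k$.

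Suppose that $x$ holds an item $a_r$ on which its active clause is positive. The value of $x$ for $\{a_r,z_x\}$ is $8w_r+2$, so $\mu(a_r)\le8w_r+1$ by Lemma~\ref{lem:witness}(c). If another variable satisfied $F_r$, its eager clause would give $\mu(a_r)\ge8w_r+2$ by Lemma~\ref{lem:witness}(a). So $x$ alone satisfies $F_r$. The flip therefore falsifies $F_r$, which implies $r<k$.

Now add $a_k$ to the bundle of $x$, and switch to the clean reluctant clause with the opposite bit. This gains $8w_k$. It loses at most $\sum_{r<k}8w_r$ on constraint items, and less than $L$ on outgoing wires and their witnesses. Hence
\[
\mu(a_k)\ \ge\ 8w_k-L\Bigl(1+8\sum_{r=1}^{k-1}10^r\Bigr)\ >\ 7w_k,
\]
a contradiction.
\end{enumerate}
The auction has polynomial size, and $\sigma$ can be computed from an equilibrium in polynomial time. This completes the reduction.
\end{proof}

\section{Missing Proofs of Sections~\ref{sec:structural} and~\ref{sec:extensions}}\label{app:structural}

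\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $p(j)$ be the highest bid on $j$. A bidder $i$ with $j\notin S_i$ can outbid everyone on $S_i\cup\{j\}$ and bid $0$ elsewhere. Her value rises by at least $v_i(j\mid S_i)$, and her payment rises by $p(j)$. In an $\varepsilon$-equilibrium we therefore have $\mu(j)\le p(j)+\varepsilon$.

Take $\varepsilon=\frac13$. An unallocated item has $p(j)=0$, so $\mu(j)\le\frac13$. For $U\subseteq S_i$ with $|U|\le2$, we get $\mu(U)\le b_i(U)+\frac23\le v_i(U)+\frac23$. The lemma follows because $\mu$ and $v_i$ take integer values.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
For (a), we have $v_i(S_i\cup\{j\})\ge c(S_i)+c(j)=v_i(S_i)+c(j)$.

For (b), suppose that $j\notin S_i$. By (a), $\mu(j)$ is positive and exceeds every other bidder's value for $\{j\}$. This violates stability, whether or not $j$ is allocated.

For (c), part (b) gives $z\in S_i$. Another bidder values $z$ at $\delta$ in every clause, so $\mu(z)\ge\delta$ by (a). Stability for $U=\{j,z\}$ now gives $\mu(j)\le v_i(\{j,z\})-\delta$.
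\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Let $p(j)=\max_ic_i(j)$. Nobody overbids, because $b_i(U)\le c_i(U)\le v_i(U)$. Bidder $i$ pays nothing, so her utility is $v_i(S_i)\ge c_i(S_i)=p(S_i)$. If she deviates and wins a set $D$, she pays $p(D\setminus S_i)$. Her gain is therefore at most
\[
\Delta=v_i(D)-p(D\setminus S_i)-p(S_i).
\]
Replace $c_i$ by a clause that attains $v_i(D)$. The new potential is at least $v_i(D)+p(M\setminus(D\cup S_i))=\Phi+\Delta$. Hence $\Delta\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Each bidder first announces any clause. As long as some bidder can raise $\Phi$ by more than $\varepsilon$, one such bidder announces a clause that does so. Since $0\le\Phi\le2$, this happens at most $2/\varepsilon$ times. Lemma~\ref{lem:search} then gives an $\varepsilon$-equilibrium.

For the lower bound, divide the valuations of Theorem~\ref{thm:cc} by $W=2sH=\Theta(\ell^32^\ell)$, and set $\varepsilon=1/(3W)$. An $\varepsilon$-equilibrium of the scaled instance corresponds to a $\frac13$-equilibrium of the original one. By Lemmas~\ref{lem:stable}, \ref{lem:solution} and~\ref{lem:relay}, finding one takes $\Omega(2^{\ell/2})$ bits. Since $\ell=\Theta(\log(1/\varepsilon))$ and $2^\ell=\Theta(1/(\varepsilon\ell^3))$, this is the stated bound.
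\end{proof}

\end{document}
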